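\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{cite,geometry,amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}

\newcommand{\es}{\operatorname{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_{\mathrm{v}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\intp}{\,\lrcorner\,}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newcommand{\mbh}{\mathbf{h}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbv}{\mathbf{v}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mbF}{\mathbf{F}}
\newcommand{\mbJ}{\mathbf{J}}
\newcommand{\mbW}{\mathbf{W}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\pde}{P$\Delta$E}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
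\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A Ge--Marsden theorem for multisymplectic integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Lagrangian field theory has local conservation laws for symplecticity, energy and momentum. It is shown that a finite difference scheme on a uniform mesh that preserves the first of these laws cannot preserve either of the others, provided that the small-amplitude waves of the differential equation have one nontrivial resonant interaction. The stencils of the scheme and of the conservation law may be arbitrarily large, and auxiliary variables are allowed. We verify the hypothesis for the Zakharov system, and for all analytic nonlinear Schr\"odinger and generalized Korteweg--de Vries equations apart from the classical integrable ones. For semilinear wave equations with an analytic potential and a nondegenerate equilibrium, the answer is complete in every dimension. A multisymplectic integrator that preserves energy or momentum exists if and only if the equation is linear or is the sine-Gordon, sinh-Gordon or Tzitz\'eica equation in one space dimension.
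\vspace{0.2cm}

{Keywords: multisymplectic integrator; conservation law; energy and momentum; wave action; resonance; integrability}\vspace{0.2cm}

{Mathematics Subject Classification: 65P10; 39A14; 37K10; 65M06}
\end{abstract}

\section{Introduction}

Conservation laws guide much of the design of numerical methods for partial differential equations (PDEs). An autonomous Lagrangian PDE conserves symplecticity, energy and momentum locally \cite{Br1997,BrHyLa2010}. Multisymplectic integrators retain the first of these laws \cite{MaPaSh1998,BrRe2001}, while other methods are built to retain chosen scalar laws \cite{FuMa2011,FrHy2020}. Peng \& Hydon \cite{PeHy2023} placed multisymplectic partial difference equations (\pde s) in the difference variational bicomplex, and showed how their variational symmetries produce scalar conservation laws through multimomentum maps. Energy and momentum come from continuous translations, which a mesh destroys. This leaves a basic question: can a multisymplectic scheme nevertheless have an exact local conservation law that approximates energy or momentum?

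For Hamiltonian ordinary differential equations without further integrals, Ge \& Marsden \cite{GeMa1988} proved that a symplectic method that conserves the Hamiltonian is a reparametrization of the exact flow. Their theorem does not answer the above question, in which the conserved density may be chosen freely and may depend on the mesh. Indeed, the box scheme conserves discrete energy and momentum when the PDE is linear \cite{BrRe2001}. For nonlinear PDEs, there are results on approximate conservation (see, e.g., \cite{OlWeWu2004}), and obstructions under particular ans\"atze. Dmitriev \textit{et al}. \cite{DmKeYo2006} showed that nonlinear nearest-neighbour Hamiltonian Klein--Gordon lattices do not conserve the standard discrete momentum. Kato \textit{et al}. \cite{KaSaSo2008} excluded a local, translation-invariant Leibniz rule on a lattice. Recently, Kaptsov \cite{Ka2026} proved that no nonlinear polynomial nine-point scheme admits both of the centred multipliers for energy and momentum.

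A different line of work relates conservation laws to the interaction of waves. Zakharov \& Schulman \cite{ZaSc1980,ZaSc1988} showed that an additional integral of a Hamiltonian wave system must be additive on every resonance whose amplitude is nonzero; this is a classical counterpart of the Coleman--Mandula theorem \cite{CoMa1967}. We adapt their idea to schemes that have no Hamiltonian and no continuous time. For a PDE, the energy and momentum carried per unit of wave action are the frequency and wavenumber \cite{Wh1974}. For a scheme, resonances force the corresponding quantity to be an affine function of the wave vector $\mbk$. However, locality makes it a rational function of the exponentials $e^{\ii k_ih_i}$, where $h_i$ are the step sizes. Only constants have both properties.

This paper turns that observation into a general obstruction and shows that it is sharp for semilinear wave equations. Section \ref{sec:ms} reviews multisymplectic systems and their wave action. Section \ref{sec:multi} constructs formal multiwave solutions and defines what it means for a system to scatter. In Section \ref{sec:fixed}, these solutions are used to constrain the conservation laws of a multisymplectic system on a fixed mesh. Section \ref{sec:int} contains the main result, Theorem \ref{thm:main}: if a PDE scatters, no multisymplectic integrator for it preserves the conservation law for translation in a discretized direction. This is applied to Schr\"odinger, Korteweg--de Vries (KdV) and Zakharov equations. In Section \ref{sec:wave}, we prove that the nonlinear wave equations that admit energy-preserving multisymplectic integrators near a nondegenerate equilibrium are precisely the sine-Gordon, sinh-Gordon and Tzitz\'eica equations (Theorem \ref{thm:wave}). Two calculations for that section are given in the Appendices.

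\section{Multisymplectic systems and their conservation laws}\label{sec:ms}

We use the vertical forms of the differential and difference variational bicomplexes \cite{BrHyLa2010,PeHy2023}, in a notation that covers PDEs, \pde s and semidiscrete equations at once. All considerations are local to a constant solution, which is taken to be $\mbu=0$.

\subsection{An overview of the setting}

Let $\mbx=(x^1,\dots,x^p)$ be any linear coordinates on space-time, let $\mbu=(u^1,\dots,u^q)$ be the dependent variables, and let $\mbh=(h_1,\dots,h_p)$ be non-negative step sizes. If $h_i>0$, the $i$th direction is \textit{discrete}: $x^i\in h_i\mathbb{Z}$, the forward shift is $\es_i$, and $\delta_i=(\es_i-\id)/h_i$. If $h_i=0$, the direction is \textit{continuous} and $\delta_i$ is the total derivative $D_i$. A subscript $\mbJ=(j^1,\dots,j^p)$ denotes $j^i$ shifts (of either sign) in each discrete direction and $j^i$ derivatives in each continuous one. Repeated upper and lower indices are summed.

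A \textit{local function} $f[\mbu]$ is a smooth function of finitely many variables $u^\alpha_\mbJ$, defined near $0$, with no explicit dependence on $\mbx$. Vertical forms are finite sums of wedge products of the $\dv u^\alpha_\mbJ$ with local coefficients. The $m$th differential of $f$ at $0$ acts on complex plane waves by
\begin{equation}
\upd^mf|_0\left(r_1e^{\ii\mbk_1\cdot\mbx},\dots,r_me^{\ii\mbk_m\cdot\mbx}\right)=f^{(m)}(\mbk_1,\dots,\mbk_m)[r_1,\dots,r_m]\,e^{\ii(\mbk_1+\dots+\mbk_m)\cdot\mbx},
\end{equation}
where $\mbk_j\in\mathbb{C}^p$ and $r_j\in\mathbb{C}^q$. We call $f^{(m)}$ a \textit{symbol}, and say that $f$ has \textit{no linear terms} if $f^{(1)}=0$. In each argument $\mbk$, a symbol is a polynomial in $e^{\pm\ii k_ih_i}$ for discrete $i$ and in $k_i$ for continuous $i$. The value at $0$ of a vertical two-form $\kappa$ has a symbol $\kappa(\mbk,\mbk')[r,r']$, defined in the same way. The operator $\delta_i$ multiplies $e^{\ii\mbk\cdot\mbx}$ by
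\begin{equation}
\zeta_i(\mbk)=\begin{cases}(e^{\ii k_ih_i}-1)/h_i,&h_i>0,\\ \ii k_i,&h_i=0.\end{cases}
\end{equation}

By a \textit{system} we mean $q$ local equations $\mcA=(\mcA_1,\dots,\mcA_q)=0$ such that
\begin{equation}
\mcA[0]=0,\qquad P(\mbk):=\det A(\mbk)\not\equiv0,\qquad\text{where}\quad A:=\mcA^{(1)}.
\end{equation}
The differentials at $0$ of the functions $(\mcA_\alpha)_\mbJ$ are then linearly independent, because a relation between them would give a nonzero row of symbols $\Lambda$ with $\Lambda A=0$. A function or form \textit{vanishes on solutions} if it lies in the ideal generated by all $(\mcA_\alpha)_\mbJ$ and $\dv(\mcA_\alpha)_\mbJ$. By Hadamard's lemma, this just says that its pullback to the zero set of finitely many $(\mcA_\alpha)_\mbJ$ vanishes near $0$.

A \textit{conservation law} is a $p$-tuple $\mbF$ of local functions such that $\delta_iF^i$ vanishes on solutions:
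\begin{equation}\label{cl}
\delta_iF^i=Q^{\alpha,\mbJ}(\mcA_\alpha)_\mbJ.
\end{equation}
A \textit{multisymplectic form} is a vertically-closed $(p-1,2)$-form $\omega=\kappa^i\wedge(\partial_i\intp\mathrm{vol})$ such that
\begin{equation}\label{mscl}
\delta_i\kappa^i=0\quad\text{on solutions}.
\end{equation}

\begin{lem}\label{lem:lin}
If a conservation law $\mbF$ has no linear terms, every $Q^{\alpha,\mbJ}$ in \eqref{cl} vanishes at $0$. If $P(0)\neq0$, every conservation law $\mbF$ differs trivially from a conservation law $\mathbf{G}$ that has no linear terms and satisfies
\begin{equation}\label{corr}
G^{i(2)}(\mbk,-\mbk)=F^{i(2)}(\mbk,-\mbk)-F^{i(1)}(0)A(0)^{-1}\mcA^{(2)}(\mbk,-\mbk).
\end{equation}
\end{lem}

\begin{proof}
The first statement follows from the independence of the differentials. In general, the linear part of \eqref{cl} is $\zeta_iF^{i(1)}=\Lambda A$ for some row of symbols $\Lambda$. If $A(0)$ is invertible then $\Lambda(0)=0$, so $\Lambda=\zeta_i\Lambda^i$, where $\Lambda^i$ are the symbols of constant-coefficient operators. Differentiation at $\mbk=0$ gives $\Lambda^i(0)=F^{i(1)}(0)A(0)^{-1}$. The linear part of the conservation law $F^i-\Lambda^i\mcA$ is identically divergence-free; deleting it gives $G^i$.
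\end{proof}

\subsection{Wave action via the multisymplectic form}

A zero $\mbk$ of $P$ is \textit{simple} if $\nabla P(\mbk)\neq0$. By Jacobi's formula,
\begin{equation}\label{jac}
\partial P/\partial k_i=\operatorname{tr}\left(\adj A\;\partial A/\partial k_i\right),
\end{equation}
so $A(\mbk)$ then has rank $q-1$. Its kernel is spanned by a vector $r(\mbk)$, which locally can be taken to be a column of $\adj A(\mbk)$. We call a zero $\mbk$ \textit{regular} if $\mbk'$ and $-\mbk'$ are both simple zeros for every zero $\mbk'$ in a neighbourhood of $\mbk$. The regular zeros form a smooth complex hypersurface $\Sigma$, whose normal at $\mbk$ is
\[
\bnu(\mbk)=(\nabla P)(-\mbk).
\]
For a multisymplectic form and a conservation law, define vectors $\mbW$ and $\overline{\mbF}$ on $\Sigma$ by
\begin{equation}\label{means}
W^i(\mbk)=\kappa^i(\mbk,-\mbk)[r(\mbk),r(-\mbk)],\qquad \overline{F}{}^i(\mbk)=F^{i(2)}(\mbk,-\mbk)[r(\mbk),r(-\mbk)].
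\end{equation}
Up to constant factors, these are the \textit{wave action current} and the \textit{mean current} of a small-amplitude wave (see \cite{Wh1974,Br1997,Fr2006}).

Suppose that $\mbF$ has no linear terms, and let $A(\mbk)r=A(\mbk')r'=0$. By \eqref{mscl} and the first part of Lemma \ref{lem:lin},
\begin{equation}\label{two}
\zeta_i(\mbk+\mbk')\,\kappa^i(\mbk,\mbk')[r,r']=0,\qquad \zeta_i(\mbk+\mbk')\,F^{i(2)}(\mbk,\mbk')[r,r']=0.
\end{equation}
Differentiating along $\Sigma$ at $\mbk=-\mbk'$ shows that $\mbW$ and $\overline{\mbF}$ are both multiples of $\bnu$. So wherever $\mbW\neq0$, there is a holomorphic function $\chi_\mbF$ on $\Sigma$ such that
\begin{equation}\label{chi}
\overline{\mbF}(\mbk)=\chi_\mbF(\mbk)\,\mbW(\mbk).
\end{equation}
We call $\chi_\mbF$ the \textit{specific charge} of $\mbF$. It is independent of the normalization of $r(\pm\mbk)$, and is locally a quotient of two symbols in $\mbk$.

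Now let $\mbh=0$, and let $\mcA=0$ be the Euler--Lagrange equations for a Lagrangian $L[\mbu]$. As $0$ is a solution, we may assume that $L$ has no constant or linear terms. Integration by parts gives
\begin{equation}\label{var}
\dv L=\mcA_\alpha\,\dv u^\alpha+D_i\eta^i,\qquad \kappa^i=\dv\eta^i,
\end{equation}
where the coefficients of $\eta^i$ vanish at $0$. For $\mba\in\mathbb{R}^p$, let $\mbv_\mba$ be the generalized vector field with characteristic $a^iD_i\mbu$. Noether's theorem yields the \textit{energy--momentum laws}
\begin{equation}
F_\mba^i=\mbv_\mba\intp\eta^i-a^iL,
\end{equation}
which have no linear terms. The following is Whitham's relation \cite{Wh1974}.

\begin{prop}\label{prop:wh}
For a system of Euler--Lagrange PDEs, every simple zero of $P$ is regular, $\mbW\neq0$ on $\Sigma$, and the specific charge of $\mbF_\mba$ is $-\ii\,\mba\cdot\mbk$.
\end{prop}

\begin{proof}
The linearization is self-adjoint, so $A(-\mbk)=A(\mbk)^T$ and $P$ is even. From \eqref{var}, $D_i\kappa^i=\dv u^\alpha\wedge\dv\mcA_\alpha$. Evaluate this at $0$ on the waves $r(\mbk)e^{\ii\mbk'\cdot\mbx}$ and $r(-\mbk)e^{-\ii\mbk\cdot\mbx}$, and differentiate at $\mbk'=\mbk$, to obtain
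\begin{equation}\label{green}
W^i=\ii\,r(-\mbk)^T\,\frac{\partial A}{\partial k_i}\,r(\mbk).
\end{equation}
As $\adj A(\mbk)$ is a multiple of $r(\mbk)r(-\mbk)^T$, \eqref{jac} shows that $\mbW\neq0$.

Let $\beta^i(v;w)$ be the derivative of $\eta^i(w)$ at $0$ in the direction $v$. Put $v=r(\mbk)e^{\ii\mbk\cdot\mbx}$ and $w=r(-\mbk)e^{-\ii\mbk\cdot\mbx}$, so that $W^i=\beta^i(v;w)-\beta^i(w;v)$. By \eqref{var}, $\upd^2L|_0(v,w)=0$, because $v$ solves the linearized equations and $\beta^i(v;w)$ is constant. Hence
\[
\overline{F}{}^i_\mba=\beta^i(v;a^jD_jw)+\beta^i(w;a^jD_jv)=-\ii(\mba\cdot\mbk)W^i.\qedhere
\]
\end{proof}

\section{Construction of multiwave solutions}\label{sec:multi}

Given $\mbk_1,\dots,\mbk_N\in\Sigma$, write $\bnu_j=\bnu(\mbk_j)$ and let $T_j$ be the tangent space to $\Sigma$ at $\mbk_j$. For $S\subset\{1,\dots,N\}$, let $\mbk_S=\sum_{j\in S}\mbk_j$. The complement of $\{j\}$ is denoted by $\hat\jmath$.

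\begin{defn}
A \textit{resonance} is a tuple $(\mbk_1,\dots,\mbk_N)\in\Sigma^N$ with $\mbk_1+\dots+\mbk_N=0$, such that either $N\geq5$ and any two of the normals $\bnu_j$ are linearly independent, or $N=4$ and any three are linearly independent. It is \textit{primitive} if $P(\mbk_S)\neq0$ whenever $2\leq|S|\leq N-2$.
\end{defn}

At a resonance,
\begin{equation}\label{span}
T_l+T_m=\mathbb{C}^p\qquad(l\neq m).
\end{equation}
So the resonances of $N$ waves form a complex manifold $\mcR$, whose tangent vectors are the tuples $(\bxi_1,\dots,\bxi_N)$ with $\bxi_j\in T_j$ and $\sum_j\bxi_j=0$. By \eqref{span}, the maps
\begin{equation}\label{subm}
\mbk_j:\mcR\to\Sigma,\qquad \mbk_S:\mcR\to\mathbb{C}^p\quad(2\leq|S|\leq N-2)
\end{equation}
are submersions. In particular, primitive resonances are open and dense in $\mcR$.

To describe the interaction of the waves, we give them nilpotent amplitudes, a device used for tree amplitudes in field theory \cite{BeGi1988,RoSe1997}. Let $\epsilon_1,\dots,\epsilon_N$ be commuting variables with $\epsilon_j^2=0$, let $\epsilon_S=\prod_{j\in S}\epsilon_j$, and consider
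\begin{equation}\label{multi}
\mbu=\sum_{1\leq|S|\leq N-1}\epsilon_S\,U_S\,e^{\ii\mbk_S\cdot\mbx},\qquad U_{\{j\}}=r(\mbk_j).
\end{equation}
A local function $f$ is evaluated on \eqref{multi} by its Taylor series, which terminates. This evaluation respects products and commutes with each $\delta_i$. The coefficient of $\epsilon_Se^{\ii\mbk_S\cdot\mbx}$ in $f[\mbu]$ is
\begin{equation}\label{part}
\sum_{\{B_1,\dots,B_m\}}f^{(m)}(\mbk_{B_1},\dots,\mbk_{B_m})[U_{B_1},\dots,U_{B_m}],
\end{equation}
where the sum is over all partitions of $S$ into nonempty blocks of size at most $N-1$. For $f=\mcA$, let $M_S$ be the sum of the terms with $m\geq2$. We define the coefficients recursively by
\begin{equation}\label{rec}
U_S=-A(\mbk_S)^{-1}M_S,\qquad|S|\geq2.
\end{equation}
At a primitive resonance, this determines $U_S$ for $|S|\leq N-2$, and hence each $M_{\hat\jmath}$. The last step fails, because $\mbk_{\hat\jmath}=-\mbk_j$ is a zero of $P$. Define numbers $c_j$ by
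\begin{equation}
\adj A(-\mbk_j)\,M_{\hat\jmath}=c_j\,r(-\mbk_j).
\end{equation}
Thus $c_j\neq0$ if and only if $M_{\hat\jmath}$ is not in the image of $A(-\mbk_j)$.

\begin{defn}
A primitive resonance is \textit{active} if $c_N\neq0$. A system \textit{scatters} if it has an active resonance.
\end{defn}

So a system scatters if some $N-1$ waves resonantly force another. This can be certified by a finite calculation with the Taylor coefficients of the equations, and the wave vectors need not be real.

The recursion can be completed after detuning a primitive resonance. Choose $\bxi\in\mathbb{C}^p$ with $\bxi\cdot\bnu_j\neq0$ for all $j$. By \eqref{span}, there are holomorphic curves $\mbk_j(s)$ in $\Sigma$ such that
\begin{equation}\label{detune}
\mbk_j(0)=\mbk_j,\qquad \mbk_1(s)+\dots+\mbk_N(s)=s\bxi.
\end{equation}
Then $P(\mbk_{\hat\jmath}(s))=P(s\bxi-\mbk_j(s))=s\,\bxi\cdot\bnu_j+O(s^2)$. For small $s\neq0$, \eqref{rec} therefore defines the whole of \eqref{multi}, and
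\begin{equation}\label{resid}
\mcA[\mbu]\ \text{ is a multiple of }\ \epsilon_1\cdots\epsilon_N.
\end{equation}
The coefficients $U_S$ with $|S|\leq N-2$ are holomorphic at $s=0$, whereas
\begin{equation}\label{pole}
U_{\hat\jmath}=-\frac{c_j}{s\,\bxi\cdot\bnu_j}\,r(-\mbk_j)+O(1).
\end{equation}

\section{Conservation laws of multisymplectic systems on a fixed mesh}\label{sec:fixed}

Throughout this section, $\mbh$ is fixed and arbitrary. We consider a multisymplectic system with an active resonance at which every $\mbW(\mbk_j)$ is nonzero, and a conservation law $\mbF$ that has no linear terms. The first step is a version of the Zakharov--Schulman relation in which \eqref{mscl} takes the place of a Hamiltonian.

\begin{lem}\label{lem:add}
At every such resonance, $\chi_\mbF(\mbk_1)+\dots+\chi_\mbF(\mbk_N)=0$.
\end{lem}

\begin{proof}
Write $\mbW(\mbk_j)=\rho_j\bnu_j$, where $\rho_j\neq0$, and let $\mbu$ be the detuned field \eqref{multi}. By Lemma \ref{lem:lin}, each $Q^{\alpha,\mbJ}[\mbu]$ lies in the ideal generated by the $\epsilon_j$. So \eqref{cl} and \eqref{resid} give $\delta_iF^i[\mbu]=0$.

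Apply \eqref{part} to $F^i$ with $S=\{1,\dots,N\}$. Only the partitions $\{\{j\},\hat\jmath\}$ can give terms that are singular at $s=0$. By \eqref{pole}, the coefficient is
\[
-\frac1s\sum_{j=1}^N\frac{c_j}{\bxi\cdot\bnu_j}\,\overline{F}{}^i(\mbk_j)+O(1).
\]
Multiply by $\zeta_i(s\bxi)=\ii s\xi_i+O(s^2)$, sum over $i$ and let $s\to0$. This yields
\begin{equation}\label{sum1}
\sum_{j=1}^Nc_j\rho_j\,\chi_\mbF(\mbk_j)=0.
\end{equation}

Next, $\theta_l=\epsilon_l\,\partial/\partial\epsilon_l$ is a derivation of the algebra of amplitudes, so $\dv f(\theta_l\mbu)=\theta_lf[\mbu]$ for every local function $f$. By \eqref{resid}, both $(\mcA_\alpha)_\mbJ[\mbu]$ and $\dv(\mcA_\alpha)_\mbJ(\theta_l\mbu)$ are multiples of $\epsilon_1\cdots\epsilon_N$. Therefore any two-form that vanishes on solutions is zero on the pair $(\theta_l\mbu,\theta_m\mbu)$. In particular,
\[
\delta_i\left\{\kappa^i[\mbu](\theta_l\mbu,\theta_m\mbu)\right\}=0.
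\]
Let $l\neq m$. The coefficient of $\epsilon_1\cdots\epsilon_N$ inside the braces is a sum over partitions in which the block containing $l$ supplies the first argument, and a different block, containing $m$, supplies the second. The only singular terms come from the pairs $(U_{\{l\}},U_{\hat l})$ and $(U_{\hat m},U_{\{m\}})$. By antisymmetry, the coefficient is
\[
-\frac1s\left(\frac{c_l}{\bxi\cdot\bnu_l}\,W^i(\mbk_l)-\frac{c_m}{\bxi\cdot\bnu_m}\,W^i(\mbk_m)\right)+O(1).
\]
The same limit as before gives $c_l\rho_l=c_m\rho_m$. So every weight in \eqref{sum1} equals $c_N\rho_N\neq0$.
\end{proof}

The hypotheses of Lemma \ref{lem:add} are open conditions, so its conclusion holds on an open subset of $\mcR$. The next lemma is a form of Boltzmann's theorem on collision invariants (compare \cite{ZaSc1980,ZaSc1988}).

\begin{lem}\label{lem:coll}
There is a constant $\mbb\in\mathbb{C}^p$ such that $\upd\chi_\mbF=\mbb\cdot\upd\mbk$ on $\Sigma$ near each $\mbk_j$.
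\end{lem}

\begin{proof}
At each nearby point of $\mcR$, the linear form $\sum_j\upd\chi_\mbF(\bxi_j)$ vanishes on the kernel of the surjective summation map $\bigoplus_jT_j\to\mathbb{C}^p$. So there is a unique $\mbb$ such that $\upd\chi_\mbF(\bxi_j)=\mbb\cdot\bxi_j$ for all $j$ and all $\bxi_j\in T_j$. For any $l\neq m$, \eqref{span} shows that $\mbb$ is a holomorphic function of $(\mbk_l,\mbk_m)$ alone. Hence $\upd\mbb$ annihilates every tangent vector to $\mcR$ that has two zero components. We claim that such vectors span the tangent space.

By \eqref{span}, any tangent vector can be reduced to one supported on $\{1,2\}$ by subtracting tangent vectors supported on the sets $\{1,2,j\}$. This proves the claim when $N\geq5$. If $N=4$ and $j\in\{3,4\}$, then $T_j\cap T_1$ and $T_j\cap T_2$ are distinct hyperplanes in $T_j$, so they span it. The reduction can then be made with vectors supported on $\{1,j\}$ and $\{2,j\}$.

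Thus $\mbb$ is locally constant on $\mcR$. The result follows because each $\mbk_j:\mcR\to\Sigma$ is a submersion.
\end{proof}

We now use the finiteness of the stencils. The argument is an elementary case of the functional transcendence of the exponential \cite{Ax1971}.

\begin{thm}\label{thm:fixed}
Suppose that a multisymplectic system has an active resonance $(\mbk_1,\dots,\mbk_N)$ with $\mbW(\mbk_j)\neq0$ for all $j$. For every conservation law $\mbF$ that has no linear terms, there is a vector $\mbb\in\mathbb{C}^p$ such that $\chi_\mbF-\mbb\cdot\mbk$ is constant on $\Sigma$ near each $\mbk_j$, and
\[
b^i=0\quad\text{for every discrete direction }i.
\]
In particular, for a system of \pde s, $\chi_\mbF$ is constant near each $\mbk_j$.
\end{thm}

\begin{proof}
Split the vector from Lemma \ref{lem:coll} as $\mbb=\mbb'+\mbb''$, where $\mbb'$ contains the continuous components and $\mbb''$ the discrete ones. Use local coordinates $z_i=e^{\ii k_ih_i}$ for discrete $i$ and $z_i=k_i$ for continuous $i$. Near $\mbk_j$, the hypersurface $\Sigma$ is algebraic in these coordinates. The function $\psi=\chi_\mbF-\mbb'\cdot\mbk$ is rational and satisfies
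\begin{equation}\label{log}
\upd\psi=\mbb''\cdot\upd\mbk=\sum_{i\ \mathrm{discrete}}\frac{b^i}{\ii h_i}\,\frac{\upd z_i}{z_i}.
\end{equation}

Suppose that $\upd\psi(\bxi)\neq0$ for some $\bxi\in T_j$. In $z$-space, intersect $\{P=0\}$ with the affine plane through the given point that is spanned by $\bxi$ and a vector transverse to $\Sigma$. The result is an algebraic curve that is smooth at the point and tangent to $\bxi$. Let $C$ be the compact Riemann surface of its irreducible component through that point. Then $\psi$ and the $z_i$ are meromorphic on $C$, and \eqref{log} holds throughout $C$. As $\psi$ is not constant, it has a pole, at which $\upd\psi$ has a pole of order at least two. But the right-hand side of \eqref{log} has at most simple poles, a contradiction.

So $\mbb''$ annihilates every $T_j$, and \eqref{span} gives $\mbb''=0$.
\end{proof}

\section{Multisymplectic integrators and energy--momentum conservation}\label{sec:int}

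Consider a sequence of meshes with $\mbh\to0$, all having the same discrete directions. No relation between the step sizes is assumed. For local functions, we write $f_\mbh\to f$ if every symbol of $f_\mbh$ converges locally uniformly to the corresponding symbol of $f$. For two-forms, we require this only of the symbol $\kappa(\mbk,\mbk')$. Ordinary consistency implies this convergence: if
\begin{equation}\label{cons}
f_\mbh=g\left(\mbh;\ \text{finitely many shifted divided differences of }\mbu\right),
\end{equation}
with $g$ smooth up to $\mbh=0$, then $f_\mbh$ tends to the function obtained by setting $\mbh=0$ and replacing differences by derivatives. However, the stencil of $f_\mbh$ is also allowed to grow without bound.

Let $\mcA=0$ be a system of Euler--Lagrange PDEs. Multisymplectic methods commonly introduce auxiliary variables $\mbv$ before discretizing. We call a system of PDEs $\widetilde\mcA[\mbu,\mbv]=0$ an \textit{extension} of $\mcA=0$ if
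\begin{itemize}
\item there is a local function $\Phi$, with $\Phi[0]=0$, such that $\widetilde\mcA[\mbu,\Phi[\mbu]]$ vanishes on solutions of $\mcA=0$;
\item $\widetilde P=PP_1$, where the polynomial $P_1$ has no factor in common with $P$.
\end{itemize}
The case with no auxiliary variables is included. Each plane wave of the original system gives a plane wave of the extension, with $\tilde r(\mbk)=(r(\mbk),\Phi^{(1)}(\mbk)r(\mbk))$. We use these vectors to evaluate \eqref{means} for the extension.

\begin{defn}\label{def:int}
A \textit{multisymplectic integrator} for $\mcA=0$ is a sequence of systems $\mcA_\mbh=0$ with multisymplectic forms, such that $\mcA_\mbh\to\widetilde\mcA$ for some extension, and $\kappa^i_\mbh\to\tilde\kappa^i$, where $\tilde\kappa$ has the same wave action current on $\Sigma$ as the form \eqref{var}.

The integrator \textit{preserves} $\mbF_\mba$ if it has conservation laws $\mbF_\mbh\to\widetilde\mbF$, where $\widetilde\mbF$ has no linear terms and has the same mean current on $\Sigma$ as $\mbF_\mba$. If $\widetilde P(0)=0$, we also require that $\mbF_\mbh$ has no linear terms.
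\end{defn}

The conditions on the currents hold, in particular, if the substitution $\mbv=\Phi[\mbu]$ turns $\tilde\kappa$ and $\widetilde\mbF$ into $\kappa$ and $\mbF_\mba$. Any consistent discrete Lagrangian of the form \eqref{cons} that has no linear terms gives a multisymplectic integrator, by summation by parts and \eqref{green}. The staggered St\"ormer--Verlet scheme (at a nondegenerate equilibrium) and the Euler box scheme in \cite[Section 7]{PeHy2023} are examples that use extensions.

\begin{thm}\label{thm:main}
Suppose that a system of Euler--Lagrange PDEs scatters. If a multisymplectic integrator for it preserves $\mbF_\mba$, then $a^i=0$ for every discrete direction $i$. In particular, no fully discrete multisymplectic integrator preserves energy, a component of momentum, or any nonzero linear combination of these.
\end{thm}

\begin{proof}
We transfer an active resonance first to the extension and then to the scheme.

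\smallskip\noindent
$i)$ By \eqref{subm} and the coprimality of $P$ and $P_1$, an active resonance can be perturbed so that $P_1(\pm\mbk_j)\neq0$ for all $j$ and $P_1(\mbk_S)\neq0$ for $2\leq|S|\leq N-2$. It is then a primitive resonance of the extension. Detune it as in \eqref{detune} and set $\epsilon_N=0$. By \eqref{resid}, $\mbu$ solves $\mcA=0$, so $(\mbu,\Phi[\mbu])$ solves $\widetilde\mcA=0$. This field has the form \eqref{multi}, so its coefficients are those given by the recursion \eqref{rec} for the extension. The coefficient indexed by $\hat N$ has a pole at $s=0$, because its $\mbu$-component does. By \eqref{pole}, the resonance is active for the extension.

\smallskip\noindent
$ii)$ Fix $j$. By Proposition \ref{prop:wh}, there is an index $\mu$ with $W^\mu(\mbk_j)\neq0$. As $\mbW$ is normal to $\Sigma$, we have $\partial\widetilde P/\partial k_\mu\neq0$ at $\pm\mbk_j$. Now $P_\mbh\to\widetilde P$ locally uniformly. By Rouch\'e's theorem, for small $\mbh$, the zeros of $P_\mbh$ in fixed small polydiscs about $\pm\mbk_j$ are simple and form two graphs over the coordinates other than $k_\mu$. These graphs converge uniformly to those of $\widetilde P$. The null vectors converge too, if they are taken to be suitable columns of $\adj A_\mbh$.

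Let $\mbk$ lie on the first graph, and let $\mbk'$ be the point of the second graph with $k'_i=-k_i$ for $i\neq\mu$. The first identity in \eqref{two} reduces to
\[
\zeta_\mu(\mbk+\mbk')\,\kappa_\mbh^\mu(\mbk,\mbk')[r,r']=0.
\]
The second factor is close to a nonzero multiple of $W^\mu(\mbk_j)$, and $k_\mu+k_\mu'$ is small, so $\mbk'=-\mbk$. Hence the first graph, $\Sigma_{j,\mbh}$, consists of regular zeros of $P_\mbh$, and $\mbW_\mbh\neq0$ on it.

\smallskip\noindent
$iii)$ In the graph coordinates, the summation maps $\prod_j\Sigma_{j,\mbh}\to\mathbb{C}^p$ converge, with their derivatives, to a submersion that vanishes at $(\mbk_1,\dots,\mbk_N)$. So they have zeros $(\mbk_{1,\mbh},\dots,\mbk_{N,\mbh})$ that converge to this point. The normals, the values $P_\mbh(\mbk_{S,\mbh})$ and the number $c_{N,\mbh}$ converge to their counterparts for the extension. Therefore, for all sufficiently small $\mbh$, the scheme satisfies the hypotheses of Theorem \ref{thm:fixed}.

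\smallskip\noindent
$iv)$ Suppose that the integrator preserves $\mbF_\mba$. If $\widetilde P(0)\neq0$, use Lemma \ref{lem:lin} to remove any linear terms from $\mbF_\mbh$. The correction in \eqref{corr} tends to zero, because $F_\mbh^{i(1)}\to0$. So in all cases, by Proposition \ref{prop:wh}, the specific charges $\chi_\mbh$ converge to $-\ii\,\mba\cdot\mbk$ in the graph coordinates, locally uniformly and hence with their derivatives.

Theorem \ref{thm:fixed} gives vectors $\mbb_\mbh$, whose discrete components are zero, such that $\upd\chi_\mbh=\mbb_\mbh\cdot\upd\mbk$ at each $\mbk_{j,\mbh}$. As $T_1+T_2=\mathbb{C}^p$, it follows that $\mbb_\mbh\to-\ii\,\mba$. So the discrete components of $\mba$ are zero.
\end{proof}

\begin{rem}
Steps $i)$--$iii)$ do not involve the conservation law. So there is a single threshold on the mesh size below which Theorem \ref{thm:fixed} applies to all conservation laws without linear terms, however large their stencils are. Furthermore, the proof does not use a discrete Lagrangian, stability of the scheme, or even the condition $\dv\omega=0$.
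\end{rem}

\begin{rem}
The two side conditions exclude artificial constructions. If $P_1$ could share a factor with $P$, one could run a multisymplectic scheme and an unrelated energy-preserving scheme side by side. If linear terms were allowed when $\widetilde P(0)=0$, one could append an unknown that accumulates the energy error, and add it to the energy density.
\end{rem}

In the following examples, wave vectors are written as $(k_0,\alpha)$, where $k_0$ is dual to $t$. A complex field and its conjugate are treated as independent variables; this linear change does not affect scattering.

\begin{exm}\label{ex:nls}
Consider the nonlinear Schr\"odinger equation in $d$ space dimensions,
\begin{equation}
\ii\phi_t+\nabla^2\phi+g(|\phi|^2)\phi=0,
\end{equation}
where $g$ is real-analytic and $g(0)=0$. The $\phi$-waves have wave vectors $\mbk(\alpha)=(-\alpha\cdot\alpha,\alpha)$, and the $\bar\phi$-waves have wave vectors $-\mbk(\alpha)$. Both are regular when $\alpha\cdot\alpha\neq0$, with normal direction $(1,2\alpha)$.

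For $n\geq2$, let $\alpha_1,\dots,\alpha_{n+1}$ be the multiples $1,2,\dots,n,-n(n+1)/2$ of a unit vector. The $N=2n+2$ vectors $\mbk(\alpha_j)$ and $-\mbk(-\alpha_j)$ form a resonance. For $n=1$ and $d\geq2$, use $\mbk(\pm e_1)$ and $-\mbk(\pm e_2)$ instead, where $e_1,e_2$ are orthonormal. Perturb the resonance to be primitive, put a $\bar\phi$-wave last, and rescale by $(k_0,\alpha)\mapsto(\lambda^2k_0,\lambda\alpha)$. This multiplies $A$ by $\lambda^2$, so $U_S=O(\lambda^{-2})$ as $\lambda\to\infty$ for $|S|\geq2$. The $\phi$-component of $M_{\hat N}$ therefore tends to $(n+1)!\,g^{(n)}(0)$.

Consequently, the equation scatters unless it is linear or is the cubic equation in one space dimension.
\end{exm}

\begin{exm}\label{ex:kdv}
The generalized KdV equation has the variational potential form
\begin{equation}
w_{xt}+w_{xxxx}+(g(w_x))_x=0,
\end{equation}
where $g$ is real-analytic and, after a Galilean change of coordinates, $g(0)=g'(0)=0$. Here $P=\alpha(\alpha^3-k_0)$. For $\alpha\neq0$, the zero $(\alpha^3,\alpha)$ is regular, with normal direction $(1,-3\alpha^2)$.

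Let $N\geq5$. For generic $c$, the roots $\alpha_j$ of $\alpha^N+\alpha+c$ are nonzero and have distinct squares, and Newton's identities give $\sum\alpha_j=\sum\alpha_j^3=0$. Perturb this resonance to be primitive, replace each $\alpha_j$ by $\lambda\alpha_j$, and normalize the waves so that $w_x$ has amplitude $1$. The higher coefficients of $w_x$ are then $O(\lambda^{-2})$, so
\[
M_{\hat N}=-\ii\lambda\alpha_N\left(g^{(N-1)}(0)+O(\lambda^{-2})\right).
\]
Hence the equation scatters unless $g$ is a polynomial of degree at most three. The exceptions are the linear, KdV, modified KdV and Gardner equations.
\end{exm}

\begin{exm}
The Zakharov system, in the form used in \cite{PeHy2023}, is
\begin{equation}
\ii\phi_t+\phi_{xx}+2\phi\psi=0,\qquad w_t=\psi-|\phi|^2,\qquad\psi_t=w_{xx}.
\end{equation}
Its Lagrangian is $\operatorname{Re}(\ii\bar\phi\phi_t)-|\phi_x|^2+2\psi|\phi|^2+2\psi w_t-\psi^2-w_x^2$, and $P$ is a constant multiple of $(k_0^2-\alpha^4)(k_0^2-\alpha^2)$. In the notation of Example \ref{ex:nls}, take the five wave vectors
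\[
\mbk(\alpha_1),\quad\mbk(\alpha_2),\quad(-\sigma,\sigma),\quad-\mbk(\beta_1),\quad-\mbk(\beta_2),
\]
with unit amplitudes for $\phi$, $\psi$ or $\bar\phi$ as appropriate. A term in $|\phi|^2$ with wave vector $\pm(\mbk(\alpha)-\mbk(\beta))$ produces the same term in $\psi$, multiplied by $1/(1-(\alpha+\beta)^2)$. The sound wave can combine with any one of the other four waves, and \eqref{rec} gives the $\phi$-component of $M_{\hat5}$ as
\begin{equation}\label{zak}
-\frac4\sigma\sum_{l,m=1}^2\frac{1}{1-(\alpha_{3-l}+\beta_{3-m})^2}\left(\frac1{1-2\alpha_l-\sigma}+\frac1{2\beta_m-1-\sigma}\right).
\end{equation}
For all but finitely many $\lambda$, a resonance is given by
\[
\alpha_1=\tfrac12+\lambda,\quad\alpha_2=\tfrac12+8\lambda,\quad\beta_1=\tfrac12+4\lambda,\quad\beta_2=\tfrac12+7\lambda,\quad\sigma=2\lambda.
\]
Each bracket in \eqref{zak} is then a nonzero multiple of $1/\lambda$. The four terms have poles at the distinct points $\lambda=-\frac25,-\frac14,-\frac16,-\frac2{15}$, so their sum is nonzero for generic $\lambda$. It remains nonzero at nearby primitive resonances. Hence the Zakharov system scatters.
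\end{exm}

\section{Multisymplectic integrators for semilinear wave equations}\label{sec:wave}

We now consider the equation
\begin{equation}\label{wave}
u_{tt}-\nabla^2u+V'(u)=0
\end{equation}
in $d\geq1$ space dimensions, with $L=\frac12(u_t^2-|\nabla u|^2)-V(u)$. The potential $V$ is real-analytic near $0$, with $V(0)=V'(0)=0$. If $d=1$, we also assume that $V''(0)\neq0$.

\begin{prop}\label{prop:class}
If \eqref{wave} does not scatter, then either $V'$ is linear, or $d=1$ and $V'$ is a constant multiple of
\begin{equation}\label{list}
\sin\beta u,\qquad\sinh\beta u\qquad\text{or}\qquad e^{\beta u}-e^{-2\beta u},\qquad\beta\in\mathbb{R}\setminus\{0\}.
\end{equation}
\end{prop}

This is known in the language of tree-level particle production \cite{Do1998,GaMaShViZh2019}; Appendix A gives a proof for our definition of scattering. The functions \eqref{list} are the members of the Zhiber--Shabat list of integrable nonlinearities \cite{ZhSh1979} that have a simple zero at $0$.

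The next three examples show that each exceptional equation does have a multisymplectic integrator that preserves every $\mbF_\mba$.

\begin{exm}\label{ex:lin}
Let $V'=m^2u$, and let $\varepsilon_i$ be $1$ for the time direction and $-1$ for the others. The leapfrog scheme and its multisymplectic form are
\[
\sum_i\varepsilon_i\es_i^{-1}\delta_i^2u+m^2u=0,\qquad\kappa^i_\mbh=\varepsilon_i\,\dv(\es_i^{-1}\delta_iu)\wedge\dv u.
\]
If $u$ is a solution, so is $a^j\delta_ju$. Hence $F_\mbh^i=\frac12\kappa_\mbh^i(u,a^j\delta_ju)$ is a quadratic conservation law. Its limit has mean current $-\ii(\mba\cdot\mbk)\mbW$, as required.
\end{exm}

When $d=1$, light-cone coordinates turn \eqref{wave} into $D_1D_2u+V'(u)=0$, with
\begin{equation}\label{lc}
\kappa^1=\tfrac12\dv(D_2u)\wedge\dv u,\qquad\kappa^2=\tfrac12\dv(D_1u)\wedge\dv u,\qquad\mbF_{(1,0)}=\left(V,\tfrac12(D_1u)^2\right).
\end{equation}
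The law $\mbF_{(0,1)}$ is obtained by interchanging the two directions. By real scalings of $u$ and $x^1$, we may normalize both $\beta$ and the constant multiple in \eqref{list}. We take $h_1=h_2=h$.

\begin{exm}\label{ex:sg}
For $V=1-\cos u$, Hirota's scheme \cite{Hi1977} is
\begin{equation}\label{hir}
\frac4{h^2}\sin(X-Y)+\sin(X+Y)=0,\qquad X=\frac{u_{1,1}+u}4,\quad Y=\frac{u_{1,0}+u_{0,1}}4.
\end{equation}
As this is a relation between $X$ and $Y$, the form $\dv X\wedge\dv Y$ vanishes on solutions. Expanding it gives \eqref{mscl}, with
\[
\kappa_h^1=\tfrac12\dv(\delta_2u)\wedge\dv u,\qquad\kappa_h^2=\tfrac12\dv(\delta_1u)\wedge\dv u.
\]
Multiplying \eqref{hir} by $2h^{-1}\sin\frac14(u_{1,1}+u_{1,0}-u_{0,1}-u)$ gives the conservation law (see also \cite{Or1978})
\[
\delta_1\left\{1-\cos\frac{u+u_{0,1}}2\right\}+\delta_2\left\{\frac4{h^2}\left(1-\cos\frac{u_{1,0}-u}2\right)\right\}=0.
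\]
These expressions tend to \eqref{lc}, and the second law follows by symmetry. Replacing $u$ by $\ii u$ gives a real scheme with the same properties for the sinh-Gordon equation.
\end{exm}

\begin{exm}\label{ex:tz}
For the Tzitz\'eica equation, take $V=-2(e^{-2u}+2e^u-3)$. We use the permutability of its B\"acklund transformations, which underlies the discrete Tzitz\'eica equation of Schief and Bobenko \cite{Sc1996,BoSc1999}. The conserved quantities below were suggested by the defect energy and momentum of Corrigan \& Zambon \cite{CoZa2009}.

Introduce auxiliary variables $v$ and $\hat v$, and put
\begin{gather*}
H=e^u,\qquad a=e^{hv},\qquad\hat a=e^{h\hat v},\qquad b=\frac{H+H_{1,0}}{2a},\qquad\hat b=\frac{H+H_{0,1}}{2\hat a},\\
R=\frac{1+h^6}{1-h^6-2h^2b\hat b/H+2h^4a\hat a/H}.
\end{gather*}
The scheme is
\begin{equation}\label{tz}
\begin{aligned}
a_{0,1}&=Ra-h^2(R+1)\hat b,\qquad\quad\hat a_{1,0}=R\hat a-h^2(R+1)b,\\
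H_{1,1}&=2\left(R\hat a-h^2(R+1)b\right)\left(h^{-2}(R-1)a-R\hat b\right)-H_{1,0}.
\end{aligned}
\end{equation}
It has the solution $u=v=\hat v=0$, for which $R=(1+h^2)/(1-h^2)$.

To find its limit, regard the right-hand sides as analytic functions of $h^2$ and $(H,H_{1,0},H_{0,1},a,\hat a)$. As $R=1+2h^2b\hat b/H+O(h^4)$, the first equation gives
\[
a_{0,1}-a=h^2\hat b\,(H_{1,0}/H-1)+O(h^4).
\]
On taking logarithms, this becomes $\delta_2v=O(h)$; similarly, $\delta_1\hat v=O(h)$. The right-hand side of the third equation equals $H_{1,0}H_{0,1}/H$ when $h^2=0$. At $(H,H,H,1,1)$ we have $R=1+2h^2H+h^4(4H^2-2H^{-1})+O(h^6)$, and the right-hand side is $H+4h^2(H^2-H^{-1})+O(h^4)$. So, when solved for $\delta_1\delta_2u$, $\delta_2v$ and $\delta_1\hat v$, the scheme has the form \eqref{cons} and tends to
\[
D_1D_2u=4(e^u-e^{-2u}),\qquad D_2v=0,\qquad D_1\hat v=0.
\]
This is an extension of the Tzitz\'eica equation, with $\Phi=0$ and $P_1=\pm k_1k_2$.

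Appendix B shows that \eqref{tz} has the multisymplectic form
\begin{equation}\label{tzk}
\kappa_h^1=\tfrac12\dv(\delta_2u)\wedge\dv\ln(\hat b/\hat a),\qquad\kappa_h^2=\tfrac12\dv(\delta_1u)\wedge\dv\ln(b/a),
\end{equation}
and the conservation law
\begin{equation}\label{tzf}
F_h^1=-2\left(\frac{\hat a^2}{HH_{0,1}}+2\hat b-3\right),\qquad F_h^2=\frac2{h^2}\left(\frac{b^2}{HH_{1,0}}+2a-3\right).
\end{equation}
Neither component of \eqref{tzf} has linear terms. As $b^2/(HH_{1,0})=e^{-2hv}\cosh^2(\frac12h\delta_1u)$, their limits are $V$ and $\frac12(D_1u)^2+6v^2$. So the limits of \eqref{tzk} and \eqref{tzf} reduce to \eqref{lc} when $v=\hat v=0$. The scheme is symmetric in the two directions (see Appendix B), which gives the second law.
\end{exm}

Combining Theorem \ref{thm:main} and Proposition \ref{prop:class} with Examples \ref{ex:lin}--\ref{ex:tz}, we have proved the following.

\begin{thm}\label{thm:wave}
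Let $V$ be real-analytic near $0$, with $V(0)=V'(0)=0$, and with $V''(0)\neq0$ if $d=1$. The following statements about the wave equation \eqref{wave} are equivalent.
\begin{enumerate}
\item Some fully discrete multisymplectic integrator preserves a nonzero linear combination of energy and momentum.
\item Some fully discrete multisymplectic integrator preserves energy and every component of momentum.
\item Either the equation is linear, or $d=1$ and it is the sine-Gordon, sinh-Gordon or Tzitz\'eica equation, as in \eqref{list}.
\end{enumerate}
\end{thm}

For instance, the $\phi^4$ equation $u_{tt}-\nabla^2u+u^3-u=0$ has no energy-preserving multisymplectic integrator in any dimension. Nor does the sine-Gordon equation when $d\geq2$. If time is left continuous, Theorem \ref{thm:main} shows that no multisymplectic spatial discretization of these equations preserves momentum. This extends the obstruction of \cite{DmKeYo2006}, on fine meshes, to interactions and momentum densities of any finite range.

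\section{Concluding remarks}

The difference Noether theorem allows generalized symmetries on arbitrarily large stencils, so it leaves open the possibility that a well-chosen variational scheme has a local substitute for translation symmetry. Theorem \ref{thm:main} rules this out whenever the PDE scatters: no multimomentum map approximates energy or momentum in the sense of Definition \ref{def:int}. Because the wave vectors are complex, the signature of the equation plays no part in the obstruction. In particular, Proposition \ref{prop:class} also holds for semilinear elliptic equations. Conservation laws whose coefficients are periodic on the mesh reduce to autonomous ones by averaging.

The results concern uniform meshes and finite stencils. They do not apply to spectral methods, or to methods in which the mesh is an unknown, such as the energy-conserving variational integrators discussed in \cite{LeMaOrWe2003}. Our criterion also needs simple branches of the dispersion relation with varying group velocity. So it does not decide the case $d=1$, $V''(0)=0$ of \eqref{wave}, or systems in which every branch is repeated. For the integrable equations left by Examples \ref{ex:nls} and \ref{ex:kdv}, we have not addressed existence. It would be interesting to know whether the converse of Theorem \ref{thm:main} holds for a general class of PDEs, as it does for \eqref{wave}.

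\appendix

\section*{Appendix A: Semilinear wave equations that do not scatter}
\renewcommand{\thesection}{A}\setcounter{equation}{0}

We prove Proposition \ref{prop:class}. For $d=1$, the high-frequency limit used below is due to Gabai \textit{et al}. \cite{GaMaShViZh2019}.

Divide the equation by $V''(0)$ if this is nonzero, and let $v_n$ be the $n$th derivative at $0$ of the resulting potential. Then $v_2\in\{0,1\}$ and $P=v_2-\langle\mbk,\mbk\rangle$, where the nondegenerate quadratic form can be put into any convenient shape by a complex linear change of $\mbk$. A set of normals is independent exactly when the corresponding wave vectors are. With $r=1$, the recursion \eqref{rec} is
\[
M_S=\sum_{\{B_1,\dots,B_m\},\ m\geq2}v_{m+1}U_{B_1}\cdots U_{B_m},\qquad U_S=G_SM_S,\qquad G_S=\frac1{\langle\mbk_S,\mbk_S\rangle-v_2}.
\]
So $M:=M_{\hat N}$ is a sum over trees with leaves $1,\dots,N$ whose other vertices have degree at least three. A vertex of degree $n\geq3$ contributes a factor $v_n$, and an internal edge that separates $S$ from its complement contributes $G_S$. By hypothesis, $M=0$ at every primitive resonance.

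\medskip\noindent
$i)$ Let $d\geq2$. It suffices to use a three-dimensional space of wave vectors. With the form $k_0^2-k_1^2-k_2^2$ and $E^2=v_2+1$, the vectors
\[
(E,1,0),\quad(E,-1,0),\quad(-E,\cos\theta,\sin\theta),\quad(-E,-\cos\theta,-\sin\theta)
\]
form a primitive resonance for $0<\theta<\pi$, at which
\[
M=v_4+v_3^2\left(\frac1{3v_2+4}-\frac{2(v_2+2)}{(v_2+2)^2-4\cos^2\theta}\right).
\]
Hence $v_3=v_4=0$. For $N\geq5$, use the form $k_1k_2-k_3^2$. As $z$ runs through the $N$th roots of unity, the vectors $(z,\,z^3+v_2z^{-1},\,z^2)$ form a resonance. If $v_3=\dots=v_{N-1}=0$, then $M=v_N$ at nearby primitive resonances. By induction, $V'$ is linear.

\medskip\noindent
$ii)$ Let $d=1$, so that $v_2=1$, and use the form $k_1k_2$. For $n=N-2\geq3$ and positive $z_1,\dots,z_n$, put
\[
\mbk_j=(z_j,z_j^{-1})\quad(j\leq n),\qquad\mbk_{N-1}=-(\alpha,\alpha^{-1}),\qquad\mbk_N=-(\beta,\beta^{-1}),
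\]
where $\alpha+\beta=\sum z_j$ and $\alpha^{-1}+\beta^{-1}=\sum z_j^{-1}$. As $(\sum z_j)(\sum z_j^{-1})\geq n^2>4$, there is a solution with $0<\alpha<\beta$. Neither $\alpha$ nor $\beta$ equals any $z_l$, because otherwise $1=(\sum_{j\neq l}z_j)(\sum_{j\neq l}z_j^{-1})\geq4$. So distinct $z_j$ give a resonance. By continuity, $M=0$ for all positive $z_j$ at which every $G_S$ is finite.

Put $z_j=y^j$ and let $y\to\infty$. Then $\alpha\beta=y^{n+1}$, so $\alpha\sim y$ and $\beta\sim y^n$. An internal edge that does not separate $N-1$ from $N$ has $\langle\mbk_S,\mbk_S\rangle\geq y$, so $G_S\to0$. Any other internal edge has $S=B\cup\{N-1\}$, where $B$ and its complement $B'$ in $\{1,\dots,n\}$ are nonempty, and
\[
\langle\mbk_S,\mbk_S\rangle=\Big(\sum_{j\in B}y^j-\alpha\Big)\Big(\beta^{-1}-\sum_{j\in B'}y^{-j}\Big).
\]
If $\max B>\min B'$, this tends to $-\infty$, so $G_S\to0$. Otherwise $B=\{1,\dots,j\}$ for some $j$; the product is then $O(y^{-1})$, so $G_S\to-1$. The only trees that survive are chains from $N-1$ to $N$, with the other leaves attached in increasing order. Therefore
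\[
\sum_{m\geq1}\ \sum_{\substack{n_1+\dots+n_m=n\\ n_l\geq1}}(-1)^{m-1}v_{n_1+2}\cdots v_{n_m+2}=0,\qquad n\geq3.
\]
The left-hand side is the coefficient of $s^n$ in $1-1/\Gamma(s)$, where $\Gamma(s)=\sum_{n\geq0}v_{n+2}s^n$. Thus $1/\Gamma=1-v_3s-(v_4-v_3^2)s^2$. Equivalently, $f=V'/V''(0)$ satisfies
\begin{equation}\label{ode}
f''=v_3f'+(v_4-v_3^2)f,\qquad f(0)=0,\quad f'(0)=1.
\end{equation}
In particular, $v_5=2v_3v_4-v_3^3$.

Finally, take $n=3$ and $z_1=z_2=z_3=1$, so that $\alpha+\beta=3$ and $\alpha\beta=1$. Each internal edge cuts off a pair of leaves. The three pairs within $\{1,2,3\}$ have $G_S=\frac13$, the pair $\{4,5\}$ has $G_S=\frac18$, and the six mixed pairs have $G_S=-\frac12$. There are ten trees with one internal edge and fifteen with two, so
\[
M=v_5+\left(1+\tfrac18-3\right)v_3v_4+\left(\tfrac3{24}+\tfrac64-\tfrac66\right)v_3^3=\tfrac18v_3(v_4-3v_3^2).
\]
If $v_3=0$, then \eqref{ode} gives a linear function, a sine or a hyperbolic sine. Otherwise $v_4=3v_3^2$ and $f=(e^{2v_3u}-e^{-v_3u})/(3v_3)$. This completes the proof.\qed

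\section*{Appendix B: Conservation laws of the Tzitz\'eica scheme}
\renewcommand{\thesection}{B}\setcounter{equation}{0}

After \eqref{tz} is substituted, the conservation of \eqref{tzk} and \eqref{tzf} amounts to rational identities in the five independent quantities $(H,a,b,\hat a,\hat b)$. So it is enough to check them for generic complex values, which can be written as
\begin{equation}\label{par}
\begin{gathered}
a=h\sigma(x-y),\quad b=h^{-1}\tau(x+y),\quad\hat b=h^{-1}\sigma(x-y'),\quad\hat a=h\tau(x+y'),\\
H=2\sigma\tau(x^2-1).
\end{gathered}
\end{equation}
Indeed, $\sigma/\tau=(a-h^2\hat b)/(\hat a-h^2b)$; then $\sigma x$, $\sigma y$ and $\sigma y'$ are found from linear equations, and $H$ determines $\sigma^2$. From the definitions of $b$ and $\hat b$,
\[
H_{1,0}=2\sigma\tau(1-y^2),\qquad H_{0,1}=2\sigma\tau(1-y'^2).
\]
Put $x'=x-R(y'-y)$. Then \eqref{tz} gives
\begin{equation}\label{par2}
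\begin{gathered}
a_{0,1}=-h\sigma(x'-y'),\qquad b_{0,1}=-h^{-1}\tau(x'+y'),\\
\hat b_{1,0}=-h^{-1}\sigma(x'-y),\qquad\hat a_{1,0}=-h\tau(x'+y),\qquad H_{1,1}=2\sigma\tau(x'^2-1).
\end{gathered}
\end{equation}
In particular, $b_{0,1}=h^{-2}(R-1)\hat a-Rb$. As $H_{1,1}=2a_{0,1}b_{0,1}-H_{0,1}$, the scheme is unchanged when the two directions, and the hatted and unhatted variables, are interchanged.

Substituting \eqref{par} into the definition of $R=(x-x')/(y'-y)$ yields
\[
(1+h^6)\frac{y'-y}{1-yy'}=(1-h^6)\frac{x-x'}{1-xx'}.
\]
Write $x,x',y,y'$ as the hyperbolic tangents of $\xi,\xi',\eta,\eta'$ respectively. This relation becomes
\begin{equation}\label{rel}
\sinh(X-Y)=h^6\sinh(X+Y),\qquad X=\xi-\xi',\quad Y=\eta'-\eta.
\end{equation}

The law \eqref{tzf} is a linear combination of the identities
\[
(\es_2-\id)\,a=h^2(\es_1-\id)\,\hat b,\qquad(\es_2-\id)\frac{b^2}{HH_{1,0}}=h^2(\es_1-\id)\frac{\hat a^2}{HH_{0,1}}.
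\]
Both sides of the first equal $h\sigma(y+y'-x-x')$. After multiplication by $4h^2\sigma^2$, the second is
\[
\sinh^2(\xi+\eta)-\sinh^2(\xi'+\eta')=h^6\left\{\sinh^2(\xi+\eta')-\sinh^2(\xi'+\eta)\right\},
\]
which is \eqref{rel} multiplied by $\sinh(\xi+\xi'+\eta+\eta')$.

For \eqref{tzk}, the expression $2h^2\delta_i\kappa^i_h$ is a sum over the four edges of a mesh cell, traversed anticlockwise. Each edge contributes $\dv\ln(H_{\mathrm{end}}/H_{\mathrm{start}})\wedge\dv\ln Z$, where $Z$ is the value of $a/b$ or $\hat b/\hat a$ on that edge. The successive vertices carry the parameters $x,y,x',y'$. By \eqref{par} and \eqref{par2}, on the edge joining $x$ and $y$ (with or without primes), $Z$ is a constant multiple of $(\sigma/\tau)(x-y)/(x+y)$. The terms containing $\dv\ln(\sigma/\tau)$ cancel around the cell. Moreover,
\begin{align*}
\dv\ln\frac{1-y^2}{x^2-1}\wedge\dv\ln\frac{x-y}{x+y}&=4\,(x\,\dv\xi-y\,\dv\eta)\wedge\frac{y(1-x^2)\,\dv\xi-x(1-y^2)\,\dv\eta}{x^2-y^2}\\
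&=-4\,\dv\xi\wedge\dv\eta.
\end{align*}
Summing over the four edges gives $4\,\dv X\wedge\dv Y$, which is zero by \eqref{rel}.\qed

\end{document}
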